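\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\ot}{\otimes}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\lam}{\lambda}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}

\begin{document}

\title{Sums of a subring and an additive subgroup\\
and\\
polynomial identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\footnotesize \textbf{MSC (2020)}: 16R10, 16R50, 16N60, 17B60.}\\
{\footnotesize \textbf{Keywords}: PI-rings, sums of subrings,
prime radical, generalized identities, solvable Lie algebras.}

\begin{abstract}
We prove that the sum of a PI-subring and an additive subgroup
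satisfying a polynomial identity is always a PI-ring.
This follows from a sharp bound: if the identity of the subgroup has
degree $d$ and the prime images of the subring have PI-degree at most $k$,
then the prime images of the sum have PI-degree at most $dk$.
In characteristic zero the subring may be replaced by a solvable
Lie subalgebra, and the bound becomes $d$.
An application to the prime radical is given.
\end{abstract}

\section{Introduction.}

In \cite{Keg}, Kegel proved that a ring $R=A+B$ is nilpotent
whenever its subrings $A$ and $B$ are nilpotent.
Beidar and Mikhalev \cite{BM} asked whether the same is true for
the property of satisfying a polynomial identity.
Partial answers were given by Bahturin and Giambruno \cite{BG},
K\c{e}pczyk and Puczy{\l}owski \cite{KP}, and
Felzenszwalb, Giambruno and Leal \cite{FGL}, among others.
Finally K\c{e}pczyk \cite{K1} showed that a sum of two PI-subrings
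is a PI-ring.

An identity makes sense on any additive subgroup of a ring,
so one may ask whether both summands have to be subrings.
\medskip\\
\noindent
\textbf{Problem.}
Let $R=A+B$, where $B$ is a PI-subring and $A$ is an additive subgroup
satisfying a polynomial identity. Is $R$ a PI-ring?
\medskip\\
\indent
This situation was studied by K\c{e}pczyk in \cite{K2}.
He obtained a positive answer under the additional assumption that
some power of the product of the two summands is contained in one of them.
Radicals of such sums were considered by Andruszkiewicz and
K\c{e}pczyk \cite{AK}, under the assumption $A^{n}\subset B$.
To our knowledge the general case has remained open.

We will answer the Problem affirmatively (Theorem \ref{main}).
The answer comes from a stronger statement, in which $B$ itself
need not be a PI-ring.
Write $s_{n}$ for the standard polynomial of degree $n$.
Suppose that $A$ satisfies an identity of degree $d$ and that
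all prime images of $B$ satisfy $s_{2k}$.
We will show that all prime images of $R$ satisfy
$$
s_{2dk}=0
$$
(Theorem \ref{prime}). The number $dk$ cannot be lowered for any $d$ and $k$.

The Lie analogue of K\c{e}pczyk's theorem is not known
(see Fagundes and Koshlukov \cite{FK}).
We do not settle it for abstract Lie algebras.
We do prove it for the Lie algebra of an associative algebra of
characteristic zero, when one of the two Lie subalgebras is solvable.
The other summand may again be any subspace with an identity of degree $d$,
and then the prime images satisfy $s_{2d}$,
whatever the derived length of the solvable summand is.
\medskip\\
\indent
We describe the method. Choose a map $q:R\to B$ such that $x-q(x)\in A$
for all $x$. If $f$ is the identity of $A$, then
$$
f(x_{1}-q(x_{1}),\dots,x_{d}-q(x_{d}))=0.
$$
This equation is all that we use about $A$, and
we have no control of $q$.
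We will choose the $x_{j}$, and take linear combinations of the equations,
in such a way that every term except $x_{1}\cdots x_{d}$ disappears.

In Section 2, we collect the facts on prime algebras that are needed.
In Section 3, the cancellation is carried out in two ways.
The first is a version of the classical staircase argument.
It gives a right ideal of $R$ on which $B$ acts through a prime algebra.
The second shows that the central elements of this prime algebra
are algebraic.
In Section 4, we deduce that it is a matrix algebra.
In Section 5, we construct a $B$-invariant flag in an irreducible
$R$-module and bound its length by $d$.
The passage from prime images to an identity of $R$ is
Amitsur's direct power argument \cite{Am};
prime rings and direct powers were already applied to sums of
subrings in \cite{KP}.
Section 6 contains the application to radicals and examples.

\section{Prime algebras.}

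Algebras are associative and need not have a unit.
They are taken over a commutative ring $\Phi$ with unit.
For $\Phi=\mathbb{Z}$, algebras are rings and submodules are
additive subgroups.

\subsection{Identities.}

\begin{definition}
A submodule $A$ of an algebra \textbf{satisfies an identity of degree $d$}
if a polynomial
\begin{equation}\label{deff}
f=\sum_{\sigma\in S_{d}}\alpha_{\sigma}
x_{\sigma(1)}\cdots x_{\sigma(d)},
\qquad \alpha_{\sigma}\in\Phi,\quad \alpha_{\mathrm{id}}=1,
\end{equation}
vanishes on $A$.
An algebra which satisfies an identity is called a PI-algebra.
\end{definition}
Linearization uses only sums of elements of $A$.
Hence any identity of $A$ in which a monomial of top degree has
coefficient $1$ gives one of the form (\ref{deff}).

A {\em prime image} of $R$ is a nonzero prime quotient algebra of $R$.
The intersection $\beta(R)$ of the prime ideals of $R$ is
the prime radical. It is a nil ideal.
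We will use the following results of Posner, Rowen and
Amitsur--Levitzki (see \cite{Row}).
\begin{description}
\item[(P1)] A prime algebra with an identity of degree $e$ satisfies
$s_{2\lfloor e/2\rfloor}$.
\item[(P2)] A nonzero prime PI-algebra has a nonzero centre.
If the centre is a field, then the algebra is simple and
finite dimensional over it.
\item[(P3)] For a field $K$, the algebra $M_{r}(K)$ satisfies $s_{2k}$
if and only if $r\le k$.
\end{description}

\subsection{Closed algebras.}

Let $K$ be a field.
\begin{definition}
A nonzero $K$-algebra $R$ is called \textbf{closed} if,
for $a_{i},b_{i}\in R$,
$$
\sum_{i}a_{i}yb_{i}=0\ \text{ for all $y\in R$}
\quad\Longrightarrow\quad
\sum_{i}a_{i}\ot b_{i}=0\ \text{ in $R\ot_{K}R$}.
$$
\end{definition}
A closed algebra is prime.
\begin{lemma}\label{tensor}
Let $R$ be closed. If
$\sum_{i}a_{i0}y_{1}a_{i1}y_{2}\cdots y_{d}a_{id}=0$
for all $y_{1},\dots,y_{d}\in R$, then
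$\sum_{i}a_{i0}\ot\cdots\ot a_{id}=0$.
\end{lemma}
\begin{proof}
Fix $y_{2},\dots,y_{d}$. Then
$\sum_{i}a_{i0}\ot(a_{i1}y_{2}\cdots y_{d}a_{id})=0$.
Expand the $a_{i0}$ in a basis of $R$, and apply induction on $d$
to the coefficient of each basis element.
\end{proof}

A subalgebra of $\End_{K}(V)$, $V\ne0$, is {\em dense} if its elements
take arbitrary prescribed values on any finite linearly independent
set of vectors.
\begin{lemma}\label{dense}
A dense subalgebra $R$ of $\End_{K}(V)$ is closed.
\end{lemma}
\begin{proof}
Let $\sum a_{i}yb_{i}=0$ for all $y$, with the $a_{i}$ linearly independent.
Given $v\in V$, write $b_{i}v=\sum_{j}\gamma_{ij}w_{j}$ with
linearly independent $w_{j}$.
The vectors $yw_{j}$ are arbitrary, so $\sum_{i}\gamma_{ij}a_{i}=0$
for each $j$. Thus all $b_{i}v$ vanish.
\end{proof}

Now let $R$ be a nonzero prime $\Phi$-algebra, let $C$ be its extended
centroid, and let $K$ be the algebraic closure of the field $C$.
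We put
$$
R_{K}:=RC\ot_{C}K.
$$
This $K$-algebra contains $R$ and is spanned by it,
and $\Phi$ acts through a homomorphism $\Phi\to K$.
We recall two facts from Martindale's theory
(\cite{M}, \cite{EMO}; see also \cite{BMM}).
\begin{description}
\item[(M1)] $R_{K}$ is prime with extended centroid $K$,
and it is closed in the above sense.
\item[(M2)] If $R_{K}$ satisfies a nontrivial generalized polynomial
identity, then it is isomorphic to a dense subalgebra of $\End_{K}(V)$
for some $K$-space $V$.
\end{description}
In (M2), Martindale's theorem gives a primitive algebra with a minimal
one-sided ideal whose division algebra is finite dimensional over $K$.
This division algebra is $K$, because $K$ is algebraically closed.

\section{Invariant right ideals.}

\textbf{Notations}.
In Sections 3 and 4, $K$ is an algebraically closed field,
$R$ is a closed $K$-algebra, and $R=A+B$ for subspaces $A$ and $B$.
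We assume that $A$ satisfies an identity $f$ of degree $d$ as in
(\ref{deff}), with coefficients in $K$.
We fix a linear map $q:R\to B$ such that $x-q(x)\in A$ for all $x$.
Then
\begin{equation}\label{basic}
f(x_{1}-q(x_{1}),\dots,x_{d}-q(x_{d}))=0,
\qquad x_{1},\dots,x_{d}\in R.
\end{equation}
We expand (\ref{basic}) by multilinearity.
Each {\em term} is a scalar times a product of $d$ factors.
For every $j$, exactly one of $x_{j}$ and $q(x_{j})$ occurs in it.
The term $x_{1}x_{2}\cdots x_{d}$ has coefficient $1$ and is called
the {\em principal term}.

Let $D$ be the subalgebra generated by $1$ and $B$ in the
unital hull $K\oplus R$.
An {\em invariant right ideal} is a nonzero right ideal $I$ of
the algebra $R$ such that $BI\subset I$. We put
$$
P(I):=\{p\in D\mid pI=0\},\qquad D_{I}:=D/P(I).
$$
Here $P(I)$ is a proper two-sided ideal of $D$.

\subsection{Staircases.}

\begin{lemma}\label{stair}
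Let $M_{0}\supset M_{1}\supset\dots\supset M_{d}$ be $B$-invariant
subspaces of a left $R$-module.
Suppose that $x_{1},\dots,x_{d}\in R$ satisfy
$$
x_{j}M_{j}\subset M_{j-1},\qquad
x_{j}M_{i}\subset M_{i}\quad(i\neq j).
$$
Then $x_{1}x_{2}\cdots x_{d}M_{d}\subset M_{1}$.
\end{lemma}
\begin{proof}
Apply a term of (\ref{basic}) to $M_{d}$, one factor at a time.
A factor $q(x_{j})$ preserves every $M_{i}$.
A factor $x_{j}$ preserves every $M_{i}$ except possibly $M_{j}$,
which it sends into $M_{j-1}$.
To leave $M_{1}$ we must therefore apply
$x_{d},x_{d-1},\dots,x_{1}$ in this order.
Hence all nonprincipal terms map $M_{d}$ into $M_{1}$.
By (\ref{basic}), so does the principal term.
\end{proof}

\begin{proposition}\label{primeann}
There is an invariant right ideal $I$ such that $D_{I}$ is prime.
\end{proposition}
\begin{proof}
We first find $I$ such that $P(I')=P(I)$ for every invariant
right ideal $I'\subset I$.
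Suppose that there is no such $I$.
Starting from $I_{0}=R$, we obtain invariant right ideals
$$
I_{0}\supset I_{1}\supset\dots\supset I_{d},\qquad
P(I_{0})\subsetneq P(I_{1})\subsetneq\dots\subsetneq P(I_{d}).
$$
For $1\le j\le d$, choose $p_{j}\in P(I_{j})$ and $c_{j-1}\in I_{j-1}$
with $p_{j}c_{j-1}\ne0$.
Choose also $0\ne c_{d}\in I_{d}$, and put $p_{d+1}:=1$.
For arbitrary $y_{1},\dots,y_{d}\in R$ we set
$$
x_{j}:=c_{j-1}y_{j}p_{j+1}.
$$
Then $x_{j}R\subset I_{j-1}$, and $x_{j}I_{i}=0$ for $j<i\le d$.
Thus Lemma \ref{stair} applies with $M_{i}=I_{i}$.
Since $p_{1}I_{1}=0$, it gives
$$
0=p_{1}x_{1}\cdots x_{d}c_{d}
=(p_{1}c_{0})\,y_{1}\,(p_{2}c_{1})\,y_{2}\cdots y_{d}\,(p_{d+1}c_{d}).
$$
The elements in parentheses are nonzero, so this contradicts
the primeness of $R$.

Take $I$ with the property just established.
Let $U,W$ be ideals of $D$ with $UW\subset P(I)$ and $W\not\subset P(I)$.
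Then $WI$ is an invariant right ideal contained in $I$, and $U$
annihilates it. Hence $U\subset P(WI)=P(I)$.
\end{proof}

\subsection{Algebraic elements.}

The next proposition is the main step.
We write $\ad\,\lam$ for the map $w\mapsto\lam w-w\lam$.
\begin{proposition}\label{alg}
Let $I$ be an invariant right ideal.
Let $\lam\in D$ and $N\ge1$ satisfy $(\ad\,\lam)^{N}B\subset P(I)$.
Put
$$
\nu:=d(N-1)+1,\qquad h:=2d\nu.
$$
Then the image of $\lam$ in $D_{I}$ is algebraic over $K$,
of degree at most $h$.
\end{proposition}
\begin{proof}
Let $w$ be a product of at most $d$ elements of $B$,
the empty product $1$ being allowed.
The Leibniz rule gives
\begin{equation}\label{leib}
\big((\ad\,\lam)^{\nu}w\big)I=0.
\end{equation}
We take commuting variables $t_{0},\dots,t_{d}$ and $u_{1},\dots,u_{d+1}$,
and define
$$
F:=\prod_{\substack{0\le i\le d,\ 1\le j\le d+1\\ j\ne i+1}}
(t_{i}-u_{j})^{\nu}
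=\sum_{a,b}F_{a,b}\,
t_{0}^{a_{0}}\cdots t_{d}^{a_{d}}\,
u_{1}^{b_{1}}\cdots u_{d+1}^{b_{d+1}}.
$$
Fix $c\in I$ and $y_{1},\dots,y_{d}\in R$.
For each pair of multi-indices $(a,b)$, substitute
$$
x_{j}:=\lam^{b_{j}}c\,y_{j}\lam^{a_{j}}\qquad(1\le j\le d)
$$
in (\ref{basic}).
Multiply the result by $F_{a,b}\lam^{a_{0}}$ on the left and by
$\lam^{b_{d+1}}c$ on the right. Then sum over $(a,b)$.

We claim that each nonprincipal term contributes zero to this sum.
Let $i_{1},\dots,i_{l}$ be the indices $m$ for which $x_{m}$,
rather than $q(x_{m})$, occurs in the term, read from left to right.
As the term is not principal, the sequence
$$
0,\ i_{1},\ \dots,\ i_{l},\ d+1
$$
differs from $0,1,\dots,d+1$.
So it has two adjacent entries $i,j$ with $j\neq i+1$.
At the corresponding place, the product contains the segment
\begin{equation}\label{seg}
\lam^{a_{i}}\,w\,\lam^{b_{j}}c,
\end{equation}
where $w$ is a possibly empty product of factors $q(x_{m})$
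with $m\ne i,j$.
Neither $w$ nor anything outside this segment depends on
$a_{i}$ or $b_{j}$.

Fix all exponents other than these two.
The polynomial $\sum_{a_{i},b_{j}}F_{a,b}t_{i}^{a_{i}}u_{j}^{b_{j}}$
is divisible by $(t_{i}-u_{j})^{\nu}$.
Hence the sum over $a_{i},b_{j}$ of the segments (\ref{seg}),
with coefficients $F_{a,b}$, is a linear combination of elements
$$
\lam^{r}\big((\ad\,\lam)^{\nu}w\big)\lam^{r'}c.
$$
These vanish by (\ref{leib}), because $\lam^{r'}c\in I$.
The claim follows.

Thus the contribution of the principal term is zero as well.
In that term $\lam^{a_{i}}$ stands next to $\lam^{b_{i+1}}$ for each $i$.
Putting $u_{i+1}=t_{i}$ in $F$, we obtain the nonzero polynomial
$$
G:=\prod_{i\ne i'}(t_{i}-t_{i'})^{\nu}
=\sum_{m}G_{m}t_{0}^{m_{0}}\cdots t_{d}^{m_{d}},
$$
which has degree $h$ in each variable. We have shown that
$$
\sum_{m}G_{m}\,(\lam^{m_{0}}c)\,y_{1}\,(\lam^{m_{1}}c)\,y_{2}
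\cdots y_{d}\,(\lam^{m_{d}}c)=0
$$
for all $y_{1},\dots,y_{d}$. By Lemma \ref{tensor},
$$
\sum_{m}G_{m}\,\lam^{m_{0}}c\ot\cdots\ot\lam^{m_{d}}c=0.
$$
Therefore $c,\lam c,\dots,\lam^{h}c$ are linearly dependent,
for every $c\in I$.

Finally, choose $c\in I$ whose minimal polynomial $\mu$ with respect to
$\lam$ has the largest degree.
For any $c'\in I$, the $K[\lam]$-module generated by $c$ and $c'$
contains an element whose minimal polynomial is the least common multiple
of those of $c$ and $c'$. By maximality, $\mu(\lam)c'=0$.
So $\mu(\lam)\in P(I)$ and $\deg\mu\le h$.
\end{proof}

\section{Matrix actions.}

We keep the notations of Section 3, and we choose $I$ as in
Proposition \ref{primeann}.
Let $\overline{B}$ be the image of $B$ in the prime algebra $D_{I}$.
We identify $K$ with $K\cdot 1\subset D_{I}$.

\subsection{The case of subalgebras.}

\begin{proposition}\label{caseS}
Assume that $B$ is a subalgebra whose prime images are PI-algebras.
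Then $D_{I}\cong M_{r}(K)$ for some $r$.
Either $r=1$, or $M_{r}(K)$ is a prime image of $B$.
\end{proposition}
\begin{proof}
We have $D_{I}=K+\overline{B}$, and $\overline{B}$ is an ideal of $D_{I}$.
If $\overline{B}=0$, then $D_{I}=K$.
Otherwise $\overline{B}$ is prime, being a nonzero ideal of a prime algebra.
It is then a PI-algebra, and its centre $Z$ is nonzero by (P2).

Any $z\in Z$ is central in $D_{I}$.
It is algebraic by Proposition \ref{alg} with $N=1$.
The centre of a prime algebra has no zero divisors and $K$ is
algebraically closed, so $z\in K$.
Hence $Z=K$ and $\overline{B}=D_{I}$.
Now (P2) gives $D_{I}\cong M_{r}(K)$.
\end{proof}

\subsection{The case of solvable Lie subalgebras.}

\begin{proposition}\label{caseL}
Assume that $K$ has characteristic zero and that $B$ is a solvable
Lie subalgebra of $R$ under the commutator. Then $D_{I}=K$.
\end{proposition}
\begin{proof}
Suppose that $\overline{B}\not\subset K$.
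Let $S$ be the last term of the derived series of $\overline{B}$
which is not contained in $K$.
Then $[\overline{B},S]\subset S$ and $[S,S]\subset K$.
So $(\ad\,s)^{3}\overline{B}=0$ for $s\in S$.
By Proposition \ref{alg}, every $s\in S$ is algebraic of degree at most
$h=2d(2d+1)$.

We show that $s$ has only one eigenvalue.
Let $e_{\gamma}\in K[s]$ be the idempotent attached to a root $\gamma$
of the minimal polynomial of $s$.
On $e_{\gamma}D_{I}e_{\gamma'}$ the operator
$\ad\,s-(\gamma-\gamma')$ is nilpotent.
On the other hand, $\ad\,s$ is locally nilpotent on $D_{I}$,
because $\overline{B}$ and $1$ generate $D_{I}$.
Thus $e_{\gamma}D_{I}e_{\gamma'}=0$ for $\gamma\ne\gamma'$,
and primeness leaves a single root. We can therefore write
$$
s=\gamma(s)+n(s),\qquad \gamma(s)\in K,\quad n(s)^{h}=0.
$$

Next, $S$ is commutative.
Indeed, let $s,s'\in S$ and $n=n(s)$, so that $[n,s']=[s,s']\in K$.
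If $l\geq1$ is minimal with $n^{l}=0$, then
$$
0=[n^{l},s']=l\,[s,s']\,n^{l-1},
$$
and hence $[s,s']=0$.
It follows that $T:=\{n(s)\mid s\in S\}$ is a subspace consisting of
commuting elements. It is nonzero, since $S\not\subset K$.
Polarizing the equation $n^{h}=0$ on $T$, we get $T^{h}=0$.

Let $b\in\overline{B}$ and $n\in T$.
The derivation $\delta=\ad\,b$ preserves the commutative algebra $K[S]$
generated by $1$ and $S$. In this algebra,
$$
0=\delta^{h}(n^{h})\equiv h!\,(\delta n)^{h}\pmod{nK[S]}.
$$
So $\delta n$ is a nilpotent element of $S$, and hence it lies in $T$.
Thus $[\overline{B},T]\subset T$, which implies $TD_{I}=D_{I}T$.
This is a nonzero ideal of $D_{I}$ whose $h$-th power is zero,
contrary to primeness.
\end{proof}

\subsection{A generalized identity.}

\begin{lemma}\label{gpi}
If $D_{I}$ is finite dimensional, then $R$ satisfies a nontrivial
generalized polynomial identity.
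\end{lemma}
\begin{proof}
Put $m:=\dim D_{I}$ and fix $0\ne c\in I$. The subspace
$$
R_{0}:=\{y\in R\mid q(cy)\in P(I)\}
$$
has codimension at most $m$. Consider
$$
g(y_{1},\dots,y_{d}):=f(cy_{1},\dots,cy_{d})\,c.
$$
For $y_{j}\in R_{0}$, substitute $x_{j}=cy_{j}$ in (\ref{basic}) and
multiply by $c$ on the right.
If a term contains a factor $q(x_{j})$, then the product standing to
the right of the last such factor lies in $I$, so the term vanishes.
Hence $g$ vanishes on $R_{0}$.

Now take arbitrary $y_{j,i}\in R$, where $1\le j\le d$ and $0\le i\le m$.
For each $j$, some nontrivial linear combination of
$y_{j,0},\dots,y_{j,m}$ lies in $R_{0}$.
By multilinearity, the $l=(m+1)^{d}$ elements
$g(y_{1,i_{1}},\dots,y_{d,i_{d}})$ are linearly dependent.
Call them $g_{1},\dots,g_{l}$. Then
$$
\sum_{\pi\in S_{l}}\sgn(\pi)\,
g_{\pi(1)}z_{1}g_{\pi(2)}z_{2}\cdots z_{l-1}g_{\pi(l)}=0
$$
for all $z_{1},\dots,z_{l-1}\in R$.

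Regard the $y_{j,i}$ and the $z_{i}$ as variables, and expand the left side.
Different choices of $\pi$ and of monomials of $f$ give different words
in the variables.
The coefficient of each such word is a nonzero multiple of
$c\ot\cdots\ot c$. So the identity is nontrivial.
\end{proof}

\section{Main theorems.}

We return to algebras over $\Phi$.
Let $R=A+B$, where $A$ is a submodule satisfying an identity of degree $d$.
We consider two conditions on $B$.
\begin{description}
\item[(S)] $B$ is a subalgebra, and each prime image of $B$ is a PI-algebra.
\item[(L)] $\Phi$ is a field of characteristic zero, and $B$ is a solvable
Lie subalgebra.
\end{description}
Both conditions pass to homomorphic images of $R$.

\subsection{Prime images.}

\begin{theorem}\label{prime}
Let $R=A+B$ be a nonzero prime algebra, and assume (S) or (L).
Then $R_{K}\cong M_{n}(K)$ for some finite $n$. Moreover:
\begin{description}
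\item[1.] If (S) holds and all prime images of $B$ satisfy $s_{2k}$,
$k\ge1$, then $n\le dk$. In particular $R$ satisfies $s_{2dk}$.
\item[2.] If (L) holds, then $n\le d$.
In particular $R$ satisfies $s_{2d}$.
\end{description}
\end{theorem}
\begin{proof}
Let $A_{K}$ and $B_{K}$ be the $K$-spans of $A$ and $B$ in $R_{K}$.
Then $R_{K}=A_{K}+B_{K}$, and $A_{K}$ satisfies the multilinear
identity of $A$.
Under (L), $B_{K}$ is a solvable Lie subalgebra.
Under (S), a prime image of $B_{K}$ is spanned over $K$ by the image of $B$.
That image is then prime, so the prime image of $B_{K}$ satisfies the
multilinear identities of a prime image of $B$.
Thus all hypotheses are preserved, and we may replace $R,A,B$ by
$R_{K},A_{K},B_{K}$.

By (M1), Sections 3 and 4 now apply.
Propositions \ref{caseS} and \ref{caseL}, Lemma \ref{gpi} and (M2)
show that $R$ is a dense subalgebra of some $\End_{K}(V)$.
\medskip\\
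\noindent
Claim. Let $W\ne V$ be a finite dimensional $B$-invariant subspace of $V$.
Then $V/W$ has a nonzero finite dimensional $B$-invariant subspace.
It can be chosen of dimension at most $k$ in case 1,
and of dimension $1$ in case 2.
\medskip\\
\indent
The subalgebra $R':=\{x\in R\mid xW\subset W\}$ contains $B$, so
$$
R'=(A\cap R')+B.
$$
Its image $R''$ in $\End_{K}(V/W)$ is dense.
Indeed, an element of $R$ can be chosen to vanish on $W$ and to take
prescribed values on finitely many vectors independent modulo $W$.
By Lemma \ref{dense}, $R''$ is closed, and it inherits a decomposition
satisfying our hypotheses.

By Propositions \ref{caseS} and \ref{caseL}, $R''$ has an invariant
right ideal $I$ with $D_{I}\cong M_{r}(K)$.
Here $r\le k$ in case 1, by (P3), and $r=1$ in case 2.
The subspace $I\cdot(V/W)$ is nonzero, is $B$-invariant, and is
annihilated by $P(I)$.
So it is a nonzero unital $M_{r}(K)$-module, and it has a submodule
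of dimension $r$. This proves the Claim.

Applying the Claim repeatedly, we construct finite dimensional
$B$-invariant subspaces
$$
0=V_{0}\subsetneq V_{1}\subsetneq V_{2}\subsetneq\cdots,
$$
stopping only when $V$ is reached.
Suppose that $V_{d+1}$ is constructed.
Put $M_{i}:=V_{d+1-i}$ for $0\le i\le d+1$, and choose
$v_{i}\in M_{i}\setminus M_{i+1}$ for $0\le i\le d$.
For $1\le j\le d$, take a linear form $\xi_{j}$ on $M_{0}$ with
$\xi_{j}(v_{j})=1$ and $\xi_{j}(M_{j+1})=0$.
By density there is $x_{j}\in R$ such that
$$
x_{j}v=\xi_{j}(v)\,v_{j-1},\qquad v\in M_{0}.
$$
Then $x_{j}M_{0}\subset M_{j-1}$ and $x_{j}M_{j+1}=0$,
so the hypotheses of Lemma \ref{stair} hold.
But $x_{1}\cdots x_{d}v_{d}=v_{0}\notin M_{1}$, a contradiction.

Hence $V=V_{j}$ for some $j\le d$.
So $n:=\dim V$ is finite and satisfies the stated bounds,
and $R=\End_{K}(V)$ by density.
The identities follow from (P3).
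\end{proof}

\subsection{Identities of the sum.}

We now answer the Problem of the Introduction.
\begin{theorem}\label{main}
Let $R=A+B$, where $A$ is a submodule satisfying an identity of degree $d$.
\begin{description}
\item[1.] If $B$ is a subalgebra with an identity of degree $e\ge2$,
then $R$ satisfies $(s_{2n})^{m}$ for some $m$,
where $n=d\lfloor e/2\rfloor$.
\item[2.] If (L) holds, then $R$ satisfies $(s_{2n})^{m}$ for some $m$,
where $n=d$.
\end{description}
In both cases $R$ is a PI-algebra.
\end{theorem}
\begin{proof}
Let $\Lambda$ be the set of all $2n$-tuples of elements of $R$.
The direct power of $R$ over $\Lambda$ decomposes as
$$
R^{\Lambda}=A^{\Lambda}+B^{\Lambda}.
$$
Here $A^{\Lambda}$ satisfies the identity of $A$.
In case 1, $B^{\Lambda}$ is a subalgebra satisfying the identity of $B$,
so its prime images satisfy $s_{2\lfloor e/2\rfloor}$ by (P1).
In case 2, it is a solvable Lie subalgebra.
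By Theorem \ref{prime}, every prime image of $R^{\Lambda}$
satisfies $s_{2n}$.

Let $w_{i}\in R^{\Lambda}$ be the $i$-th coordinate function on $\Lambda$.
Then $s_{2n}(w_{1},\dots,w_{2n})$ lies in the nil ideal
$\beta(R^{\Lambda})$, so its $m$-th power is zero for some $m$.
Evaluating at the points of $\Lambda$, we see that $(s_{2n})^{m}$
vanishes on $R$.
The monomial $(x_{1}\cdots x_{2n})^{m}$ has coefficient $1$ in this
polynomial, so $R$ is a PI-algebra.
\end{proof}

When $\Phi=\mathbb{Z}$ and $A$ is a subring, part 1 gives another proof
of the theorem of \cite{K1}.
Part 2 has the following consequence for the Lie version of that theorem.
\begin{corollary}
Let $R$ be an associative algebra over a field of characteristic zero.
Suppose that its Lie algebra is the sum of a solvable subalgebra and
a subalgebra satisfying a nontrivial Lie identity.
Then $R$ is a PI-algebra, and its Lie algebra satisfies a nontrivial
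Lie identity.
\end{corollary}
\begin{proof}
A nonzero multilinear Lie polynomial is nonzero as an associative polynomial.
So Theorem \ref{main} shows that $R$ is a PI-algebra.
By Regev's tensor product theorem (see \cite{Row}), the algebra generated by
the left and right multiplications of $R$ satisfies a multilinear
identity $g$.
Then $g(\ad\,x_{1},\dots,\ad\,x_{l})\,x_{0}=0$ is a nontrivial
Lie identity of $R$.
\end{proof}

\section{Application.}

A ring $B$ is called {\em prime radical} if $B=\beta(B)$,
that is, if it has no prime images.
Such a ring need not satisfy any identity, but condition (S) holds for it
trivially, with $k=1$.
\begin{corollary}\label{radical}
Let $R=A+B$ be a ring, where $A$ is an additive subgroup satisfying
an identity of degree $d$ and $B$ is a prime radical subring.
Then $R/\beta(R)$ satisfies $s_{2d}$.
If in addition all elements of $A$ are nilpotent, then $R$ is prime radical.
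\end{corollary}
\begin{proof}
The ring $R/\beta(R)$ is a subdirect product of the prime images of $R$,
so the first assertion follows from Theorem \ref{prime}.

For the second, suppose that $R$ has a prime image $R'$.
Then $R'_{K}\cong M_{n}(K)$ is spanned by the images of $A$ and $B$.
These images consist of nilpotent matrices.
Hence the trace vanishes on $M_{n}(K)$, which is absurd.
\end{proof}

The following examples show the limits of Theorem \ref{prime}.
\begin{example}
(Sharpness of the bounds.)
Let $\Phi$ be a field.
Divide the matrices of $R=M_{dk}(\Phi)$ into $d^{2}$ blocks of size
$k\times k$.
Let $A$ consist of the strictly upper block triangular matrices, and let $B$
consist of the lower block triangular matrices.
Then $R=A\oplus B$, and $A$ satisfies $x_{1}\cdots x_{d}=0$.
All prime images of $B$ are isomorphic to $M_{k}(\Phi)$.
So the bound $n\le dk$ is attained, even by a pair of subalgebras.
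For $k=1$, $B$ is a solvable Lie algebra, so the bound $n\le d$ under (L)
is attained too.
\end{example}

\begin{example}
(The identity of $A$.)
Kelarev \cite{Kel} constructed a primitive ring which is the sum of
two Wedderburn radical subrings.
These subrings are prime radical, and hence nil.
By the trace argument above, the primitive ring is not a PI-ring.
Thus in Theorem \ref{prime} the identity of $A$ cannot be weakened to
a condition on the prime images of $A$, even when $A$ is a subring.
\end{example}

We leave two questions open.
We do not know whether Theorem \ref{main} holds when both summands are
merely additive subgroups with identities.
We also do not know whether the solvability in (L) can be replaced by
an arbitrary Lie identity.
In our proof, the structure of $B$ is needed only for
Propositions \ref{caseS} and \ref{caseL}, where it supplies elements
to which Proposition \ref{alg} applies.

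\end{document}
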